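\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\cl}{cl}

\title{Elementary flats of point sets in $\mathbb{C}^d$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how many points of a finite set $P\subseteq\C^d$ can be chosen so that they are affinely independent and their affine hull contains no further point of $P$. We prove that if $P$ spans $\C^d$, then $\Omega(d)$ points can always be chosen. This is optimal up to the constant factor and improves the logarithmic bound of Geelen and Kroeker. The proof rests on a bisection argument, and it applies equally to oriented matroids. The same argument extends the fractional Sylvester--Gallai theorem to oriented matroids. It also determines the order of magnitude in the multicoloured Motzkin--Rabin problem of Dvir and Tessier-Lavigne.
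\end{abstract}

\section{Introduction}

Let $P$ be a finite set of points in an affine space, and let its \emph{rank} be one more than the dimension of its affine hull. An affinely independent set $S\subseteq P$ is an \emph{elementary flat} if its affine hull contains no other point of $P$. Does large rank force a large elementary flat? If so, how large must the rank be? How much of the geometry of the ambient space does the answer depend on?

Some geometry is needed, since in a binary projective space every two points span a third. Over $\R$ the answer is known exactly. By the Sylvester--Gallai theorem, rank $3$ forces an elementary flat with two points. Bonnice and Edelstein~\cite{BE} deduced from a theorem of Hansen~\cite{Hansen} that rank $2k-1$ forces one with $k$ points. The direct sum of $k-1$ three-point lines shows that this is sharp.

Over $\C$ the picture has been much less complete. The nine inflection points of a smooth plane cubic span no two-point line. Answering a question of Serre, Kelly~\cite{Kelly} proved that rank $4$ forces such a line. Barak, Dvir, Wigderson and Yehudayoff~\cite{BDWY} showed that for every $k$, sufficiently large rank forces an elementary flat with $k$ points. Their bound was improved by Dvir, Saraf and Wigderson~\cite{DSW}, and then to $4^{k-1}$ by Geelen and Kroeker~\cite{GK}. In the other direction, the direct sum of $k-1$ copies of the nine-point configuration has rank $3(k-1)$ and no elementary flat with $k$ points. This leaves the problem of whether linear rank suffices, as it does over $\R$. Our main result is that it does.

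\subsection{New results.}

\paragraph{Terminology.}
A \emph{configuration} is a finite simple matroid $M$, with ground set $E$, that is representable over $\C$ or is orientable. Finite point sets in $\R^d$ or $\C^d$ are examples. So are arrangements of pseudohyperplanes, which in general have no coordinates. We call the elements of $E$ \emph{points}, and the flats of rank two \emph{lines}. An \emph{elementary flat} is a flat that is an independent set. We write $r$ for the rank function, $\cl$ for closure, and $r(X/F)=r(X\cup F)-r(F)$. A set $X$ is \emph{independent over} $F$ if $r(X/F)=|X|$. By submodularity, it is then independent over every subset of $F$.

\smallskip
\noindent{\bf Remark.} Every subset of an elementary flat is an elementary flat, so only the largest size matters.

\smallskip
In this language, the best previous bound that we know of reads as follows.

\begin{theorem}[\cite{GK}]
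For $k\ge2$, every simple $\C$-representable matroid of rank at least $4^{k-1}$ has an elementary flat with $k$ points.
\end{theorem}

We replace the exponential by a linear function.

\begin{theorem}\label{thm:main}
Every configuration of rank at least $1200k$ has an elementary flat with $k$ points.
\end{theorem}

This settles the order of magnitude. We do not determine the best constant, which over $\C$ is at least $3$.

The proof goes through fractional versions of the Sylvester--Gallai theorem. Suppose that for each of $n$ points $x$ there are at least $\delta n$ points $y\neq x$ such that the line $xy$ contains a third point. Over $\C$ the rank is then $O(1/\delta^2)$ by~\cite{BDWY}, $O(1/\delta)$ by~\cite{DSW}, and at most about $4/\delta$ by~\cite{DGOS}. All these proofs rescale a matrix of coefficients, and so need coordinates. For oriented matroids we know of no earlier bound that depends only on $\delta$.

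\begin{theorem}\label{thm:SG}
Let $M$ be a simple orientable matroid with $n$ points, and let $\delta>0$. Suppose that for every point $x$ there are at least $\delta n$ points $y\ne x$ such that the line $xy$ contains a third point. Then $M$ has rank at most $9/\delta$.
\end{theorem}

Direct sums of long lines show that the order $1/\delta$ is correct.

There is also a coloured version, which goes back to the Motzkin--Rabin theorem. For two colours it was studied in~\cite{BDWY,DSW}. Dvir and Tessier-Lavigne~\cite{DT} treated $m$ colours and obtained a bound on the rank that is exponential in $m$. We show that the truth is linear.

\begin{theorem}\label{thm:MR}
Let $m\ge2$ and $0<\delta<1$. Let the points of a configuration be partitioned into non-empty colour classes $V_1,\dots,V_m$. Suppose that for every $i$ and every $x\in V_i$ there are at least $\delta|V_i|$ points $y\in V_i\setminus\{x\}$ such that the line $xy$ contains a point of another colour. Then the rank is at most $144m/\delta$. There are real examples of rank at least $\lfloor m/2\rfloor/\delta$.
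\end{theorem}

Our starting point is an idea of Montgomery, Nenadov, Portier and Szab\'o~\cite{MNPS}, who used it to prove that random graphs are globally rigid on the line. They cut a configuration at its median. Across the cut, their equations have known signs, and the expansion of the graph then constrains all configurations at once.

We treat collinearities in a similar way. A hyperplane in $\R^d$ cannot separate the middle point of a collinear triple from both ends. Hence the sign vector of any cut has a large Rayleigh quotient, in absolute value, in a certain signed graph of collinear pairs. A dense graph has few large eigenvalues, so it behaves like an expander apart from a few directions. If the rank is large, we can find a cut that is balanced with respect to all these directions simultaneously, and this is a contradiction. Such a cut plays the role of the median, and the Borsuk--Ulam theorem provides it. Counting eigenvalues by the Frobenius norm is taken from~\cite{BDWY,DSW}, and over $\C$ our Lemma~\ref{lem:weights} is a relative of the design matrix bounds proved there.

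In Section~\ref{sec:criterion} we prove a criterion for low rank and deduce Theorems~\ref{thm:SG} and~\ref{thm:MR}. Section~\ref{sec:flats} contains the proof of Theorem~\ref{thm:main}, and Section~\ref{sec:open} lists some open problems.

\section{A criterion for low rank}\label{sec:criterion}

The following lemma drives all our applications. It allows collinearities from several different contractions, and its conclusion does not depend on how many contractions are used. This is what makes the bound in Theorem~\ref{thm:main} linear.

\begin{lemma}\label{lem:main}
Let $M$ be a configuration, let $F\subseteq E$ and $\Delta>0$, and let $H_0,\dots,H_s$ be disjoint subsets of $E\setminus F$. Suppose that for each $j$ there is a set $F_j\subseteq F$ with the following properties.
\begin{enumerate}[(P1)]
\item\label{P1} Every two distinct points of $H_j$ are independent over $F_j$.
\item\label{P2} For each $x\in H_j$ there are at least $\Delta$ points $y\in H_j\setminus\{x\}$ such that $x$ and $y$ lie in a three-element circuit of $M/F_j$.
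\end{enumerate}
Then $r(H_0\cup\dots\cup H_s\,/\,F)\le 36\,|E\setminus F|/\Delta$.
\end{lemma}

We first recall three standard facts. In an oriented matroid, signed circuits and covectors are vectors in $\{0,\pm1\}^E$. We write $X\le Y$ if $Y$ agrees with $X$ on the support of $X$.
\begin{enumerate}[(F1)]
\item\label{F1} If $C$ is a signed circuit and $X$ is a covector, then the products $C(e)X(e)$, $e\in E$, are either all zero or take both values $1$ and $-1$; see~\cite[Chapter 3]{OM}.
\item\label{F2} If $\rho=r(E/F)\ge1$, then the order complex of the poset of non-zero covectors that vanish on $F$ is homeomorphic to $S^{\rho-1}$. This is the theorem of Folkman and Lawrence~\cite{FL}, applied to $M/F$; see~\cite[Section 4.3]{OM}.
\item\label{F3} (Borsuk--Ulam) For any free continuous involution $\iota$ of $S^{q}$, every continuous map $g\colon S^q\to\R^{q}$ with $g\circ\iota=-g$ has a zero; see~\cite[Section 5.3]{Mat}.
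\end{enumerate}

Fix an orientation of $M$ and put $\K=\R$, or fix a complex representation $(v_e)_{e\in E}$ and put $\K=\C$. Call a three-element set $T$ an \emph{$F$-triple} if there is a circuit $C$ with $T\subseteq C\subseteq T\cup F$. We allow $T$ to meet $F$. Every three-element circuit of $M/F'$ with $F'\subseteq F$ is an $F$-triple.

For each $F$-triple $T$, fix one such circuit $C$ and define numbers $c_T(e)$ of modulus one for $e\in T$. In the oriented case, they are the signs in one of the two signings of $C$. In the complex case, fix a relation $\sum_{e\in C}\alpha_ev_e=0$ with all $\alpha_e\neq0$, and let $c_T(e)=\alpha_e/|\alpha_e|$.

The next lemma supplies the balanced cut.

\begin{lemma}\label{lem:cut}
Let $\rho=r(E/F)\ge1$ and $\eps>0$, and let $\Lambda\colon\K^E\to\K^{\rho-1}$ be linear. There is a non-zero $y\in\ker\Lambda$ that vanishes on $F$ and satisfies, for every $F$-triple $T$,
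\begin{equation}\label{eq:triple}
\Big|\sum_{e\in T}c_T(e)y_e\Big|^2\le\Big(\frac13+\eps\Big)\sum_{e\in T}|y_e|^2 .
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $M$ is oriented. A point of the sphere in \ref{F2} consists of a chain $X_1<\dots<X_l$ of non-zero covectors and positive weights $t_1,\dots,t_l$ with sum $1$. Send it to $y=\sum_it_iX_i\in\R^E$. (Such vectors also appear in the study of Bergman complexes of oriented matroids; compare~\cite{AKW}.) This map is continuous, and it is odd with respect to negation of covectors. Moreover $y\ne0$, since $y$ agrees with $X_1$ on the support of $X_1$. In particular, negation is a free involution of the sphere. By \ref{F3}, one of these vectors $y$ lies in $\ker\Lambda$. It vanishes on $F$.

Let $T$ be an $F$-triple. If every $X_i$ vanishes on $T$, then \eqref{eq:triple} is trivial. Otherwise let $X_i$ be the first one that does not, and put $\mu=t_i+\dots+t_l$. Since $X_i$ vanishes on $F$, by \ref{F1} the products $c_T(e)X_i(e)$, $e\in T$, include both $1$ and $-1$. Later covectors in the chain keep these two signs. So the three numbers $c_T(e)y_e$ are $\mu$, $-\mu$ and some $\nu$ with $|\nu|\le\mu$. Now \eqref{eq:triple} follows from $\nu^2\le(2\mu^2+\nu^2)/3$.

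Suppose next that $M$ is represented over $\C$. For $0<\eta<1$, let $\theta(z)=|z|^{\eta-1}z$, with $\theta(0)=0$. The linear functionals $\varphi$ on the span of the $v_e$ that vanish on $\{v_e:e\in F\}$ form a complex vector space of dimension $\rho$. On its unit sphere $S^{2\rho-1}$, the map $\varphi\mapsto y=(\theta(\varphi(v_e)))_{e\in E}$ is continuous, odd and nowhere zero. By \ref{F3}, one of these vectors $y$ lies in $\ker\Lambda$. It vanishes on $F$.

For an $F$-triple $T$, the three numbers $z_e=\alpha_e\varphi(v_e)$, $e\in T$, sum to zero, and $\theta(z_e)=|\alpha_e|^\eta c_T(e)y_e$. There are finitely many coefficients $\alpha_e$, and $|\alpha_e|^\eta\to1$ as $\eta\to0$. It therefore suffices to show that, uniformly over complex numbers with $z_1+z_2+z_3=0$,
\begin{equation}\label{eq:theta}
\Big|\sum_i\theta(z_i)\Big|^2\le\Big(\frac13+o(1)\Big)\sum_i|\theta(z_i)|^2\qquad\text{as }\eta\to0 .
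\end{equation}
By homogeneity we may assume $1=|z_1|\ge|z_2|\ge|z_3|$, so that $|z_2|\ge1/2$.

If $|z_3|\ge\eta$, then $\theta(z_i)=z_i/|z_i|+o(1)$ for each $i$, because $\eta^\eta\to1$. The $z_i$ are the directed sides of a possibly degenerate triangle. If its angles are $\beta_1,\beta_2,\beta_3$, then
\[
\Big|\sum_i z_i/|z_i|\Big|^2=3-2(\cos\beta_1+\cos\beta_2+\cos\beta_3)\le1,
\]
since the sum of the cosines equals $1+4\prod_i\sin(\beta_i/2)$. This gives \eqref{eq:theta}.

If $|z_3|<\eta$, then $\theta(z_1)+\theta(z_2)=o(1)$. With $\nu=|\theta(z_3)|\le1$, the left side of \eqref{eq:theta} is $\nu^2+o(1)$, while $\sum_i|\theta(z_i)|^2=2+\nu^2+o(1)$. Again \eqref{eq:theta} holds.
\end{proof}

We now choose $\Lambda$ using eigenvectors. Given weights $w_T\ge0$ on the $F$-triples, write
\[
d_e=\sum_{T\ni e}w_T,\qquad w_{ef}=\sum_{T\supseteq\{e,f\}}w_T\quad(e\ne f),\qquad w_{ee}=0 .
\]
Note that $\sum_fw_{ef}=2d_e$.

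\begin{lemma}\label{lem:weights}
For any such weights, the set $U=\{e\in E\setminus F:d_e>0\}$ satisfies
\[
r(U/F)\le\frac94\sum_{e,f\in U}\frac{w_{ef}^2}{d_ed_f}.
\]
\end{lemma}

\begin{proof}
Every triple of positive weight lies in $U\cup F$. So we may restrict $M$ to this set and assume $E=U\cup F$. Let $\rho=r(E/F)$, which we may assume to be positive. Define a Hermitian matrix $N$, indexed by $U$, with zero diagonal and
\[
N_{ef}=\frac1{\sqrt{d_ed_f}}\sum_{T\supseteq\{e,f\}}w_T\,\overline{c_T(e)}\,c_T(f)\qquad(e\ne f).
\]
If $y$ vanishes on $F$ and satisfies \eqref{eq:triple}, then $u=(\sqrt{d_e}\,y_e)_{e\in U}$ satisfies
\begin{equation}\label{eq:rayleigh}
u^*Nu=\sum_Tw_T\Big(\Big|\sum_{e\in T}c_T(e)y_e\Big|^2-\sum_{e\in T}|y_e|^2\Big)\le\Big(-\frac23+\eps\Big)\|u\|^2 .
\end{equation}

We claim that $N$ has at least $\rho$ eigenvalues that are at most $-2/3$. Suppose not, and choose $\eps>0$ so that $N$ has no eigenvalue in $(-2/3,-2/3+\eps]$. Requiring $u$ to be orthogonal to the eigenvectors with eigenvalue at most $-2/3$ imposes at most $\rho-1$ linear conditions on $y$ over $\K$. Lemma~\ref{lem:cut} gives a non-zero $y$ meeting these conditions. Then $u\neq0$ and $u^*Nu>(-2/3+\eps)\|u\|^2$, contradicting \eqref{eq:rayleigh}.

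Hence $\frac49\rho\le\operatorname{tr}N^2=\sum_{e,f}|N_{ef}|^2$. The lemma follows, as $|N_{ef}|\le w_{ef}/\sqrt{d_ed_f}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Fix $j$. Consider each rank-two flat $L$ of $M/F_j$ that contains a three-element circuit with at least two points in $H_j$, and let $h=|L\cap H_j|\ge2$.
\begin{itemize}
\item If $h\ge3$, give weight $1/(h-2)$ to every three-element subset of $L\cap H_j$. These are circuits of $M/F_j$ by \ref{P1}.
\item If $h=2$, give weight $1$ to one three-element circuit of $M/F_j$ containing $L\cap H_j$.
\end{itemize}
In both cases $L$ contributes at least $(h-1)/2$ to $d_x$ for each $x\in L\cap H_j$, and at most $1$ to each $w_{ef}$. Add up these weights over all $L$ and all $j$. Only $F$-triples receive weight. With $H=H_0\cup\dots\cup H_s$, property \ref{P2} gives $d_x\ge\Delta/2$ for all $x\in H$.

Two elements of a three-element circuit of $M/F_j$ lie in a unique rank-two flat of $M/F_j$. So each index $j$ contributes at most $1$ to $w_{ef}$. It contributes nothing unless $e$ or $f$ lies in $H_j$. Since the sets $H_j$ are disjoint, we get $w_{ef}\le2$, and $w_{ef}=0$ unless $\{e,f\}$ meets $H$. Therefore
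\[
\sum_{e,f\in U}\frac{w_{ef}^2}{d_ed_f}\le2\sum_{e\in U}\sum_{f\in H}\frac{2w_{ef}}{d_e\,\Delta/2}\le\frac{16|U|}{\Delta}.
\]
As $H\subseteq U\subseteq E\setminus F$, Lemma~\ref{lem:weights} completes the proof.
\end{proof}

\subsection{Applications}

The two fractional theorems now follow quickly.

\begin{proof}[Proof of Theorem~\ref{thm:SG}]
Take $F=\emptyset$. On each line with $h\ge3$ points, give every triple weight $1/(h-2)$. Then $w_{ef}\le1$ and $d_e\ge\delta n/2$ for all $e,f$. By Lemma~\ref{lem:weights},
\[
r(E)\le\frac94\sum_e\frac{\sum_fw_{ef}}{d_e\,\delta n/2}=\frac9\delta .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:MR}]
For each integer $g\ge0$, let $A_g$ be the union of the classes with $2^g\le|V_i|<2^{g+1}$, and let $m_g$ be the number of these classes. Apply Lemma~\ref{lem:main} with $s=0$, $H_0=A_g$, $F_0=\emptyset$, $F=\bigcup_{l>g}A_l$ and $\Delta=\delta2^g$. This gives
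\[
r\Big(A_g\Big/\bigcup_{l>g}A_l\Big)\le\frac{36}{\delta2^g}\sum_{l\le g}|A_l| .
\]
The left sides sum to $r(E)$. Hence
\[
r(E)\le\frac{36}\delta\sum_l2^{1-l}|A_l|\le\frac{36}{\delta}\sum_l4m_l=\frac{144m}\delta .
\]

For the examples, put $t=\lceil1/\delta\rceil-1$, so that $1/(2\delta)\le t<1/\delta$. Split the colours into $\lfloor m/2\rfloor$ groups of size two or three. For each group take $t$ real lines, each carrying $a$ points of every colour in the group, and form the direct sum of all these lines. Each colour class has $at$ points, and each point has $a-1$ suitable partners. For large $a$ we have $a-1\ge\delta at$. The rank is $2t\lfloor m/2\rfloor\ge\lfloor m/2\rfloor/\delta$.
\end{proof}

\section{Configurations of high rank have large elementary flats}\label{sec:flats}

We build the flat one point at a time, always choosing a point that rules out few later choices. Lemma~\ref{lem:main} shows that this can only fail if a flat of small rank contains most of the points. Such flats may exist, so we first divide the configuration into layers that account for them.

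Let $M$ be a configuration with $E\ne\emptyset$, and set $K_0=\emptyset$. As long as $K_{i-1}\ne E$, let $K_i$ be a flat of least rank such that
\[
K_i\supseteq K_{i-1}\qquad\text{and}\qquad|E\setminus K_i|\le\tfrac14|E\setminus K_{i-1}| .
\]
The process ends with $K_t=E$ for some $t$, and we also set $K_{t+1}=E$. Let $\rho_i=r(K_i/K_{i-1})\ge1$, so that $\rho_1+\dots+\rho_t=r(E)$.

The next lemma extends an elementary flat using two consecutive layers.

\begin{lemma}\label{lem:layer}
Let $1\le i\le t$, and let $S$ be an elementary flat that is independent over $K_{i+1}$. Then there is an elementary flat $S^*\supseteq S$ that is independent over $K_{i-1}$ and has $|S^*|\ge|S|+\rho_i/578$.
\end{lemma}

\begin{proof}
Write $K=K_{i-1}$, $K^+=K_{i+1}$, $\rho=\rho_i$ and $n=|E\setminus K|$. Thus $|E\setminus K^+|\le n/16$. As $S$ is independent over $K^+$, it is disjoint from $K^+$, and
\begin{equation}\label{eq:skew}
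r(Y\cup S)=r(Y)+|S|\qquad\text{for every }Y\subseteq K^+ .
\end{equation}
Let $G_0$ be the set of points $x\in K^+\setminus K$ for which $S\cup\{x\}$ is a flat.

\begin{claim}\label{cl:good}
At most $n/8$ points of $E\setminus K$ lie outside $G_0$.
\end{claim}

\begin{proof}
Let $x\in K^+\setminus K$. By \eqref{eq:skew}, the set $\cl(S\cup\{x\})\cap K^+$ has rank one, so it equals $\{x\}$. If $x\notin G_0$, then $\cl(S\cup\{x\})$ contains a point $z\notin S\cup\{x\}$, and necessarily $z\notin K^+$. As $S$ is a flat, $\cl(S\cup\{z\})=\cl(S\cup\{x\})$, so $z$ determines $x$. Hence at most $|E\setminus K^+|\le n/16$ points of $K^+\setminus K$ lie outside $G_0$. Adding the points of $E\setminus K^+$ gives the claim.
\end{proof}

If $\rho<289$, take $S^*=S\cup\{x\}$ for any $x\in G_0$. This set is independent over $K$ by \eqref{eq:skew}. From now on assume $\rho\ge289$, and put
\[
p=\lfloor\rho/289\rfloor\ge\rho/578,\qquad\Delta=\frac{n}{8p}.
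\]

We construct sets $X_j\subseteq K^+$ with $|X_j|=j$, and sets $G_j\subseteq G_0$, for $j=0,\dots,p$. They will satisfy the following conditions.
\begin{enumerate}[(a)]
\item\label{a} $X_j$ is independent over $K$, and $S\cup X_j$ is a flat.
\item\label{b} Every $y\in G_j$ lies outside $\cl(K\cup X_j)$, and $S\cup X_j\cup\{y\}$ is a flat.
\end{enumerate}
Both hold for $j=0$ with $X_0=\emptyset$. Given $X_j$ and $G_j$ with $j<p$, do the following.
\begin{enumerate}
\item Form a graph on $G_j$ by joining distinct points $x$ and $y$ whenever $S\cup X_j\cup\{x,y\}$ is not a flat.
\item Let $H_j$ be the largest subset of $G_j$, possibly empty, in which every vertex has at least $\Delta$ neighbours. It exists because such subsets are closed under unions. If $H_j=G_j$, stop with failure.
\item Choose $x\in G_j\setminus H_j$ with fewer than $\Delta$ neighbours in $G_j\setminus H_j$. There is such a point, since otherwise $G_j\setminus H_j$ would be contained in $H_j$. Let $N_j$ be the set of these neighbours.
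\item Set $X_{j+1}=X_j\cup\{x\}$ and $G_{j+1}=G_j\setminus\big(H_j\cup N_j\cup\cl(K\cup X_{j+1})\big)$.
\end{enumerate}
Condition \ref{a} for $j+1$ follows from \ref{a} and \ref{b} for $j$. Condition \ref{b} for $j+1$ holds because no point of $G_{j+1}$ is a neighbour of $x$.

\begin{claim}\label{cl:nofail}
The procedure does not fail.
\end{claim}

\begin{proof}
Suppose it fails at step $j<p$, and let $H=H_0\cup\dots\cup H_j$. We apply Lemma~\ref{lem:main} with
\[
F=K\cup S\cup X_j,\qquad F_l=S\cup X_l\quad(0\le l\le j).
\]
By construction, the sets $H_l$ are disjoint from each other and from $F$.

Let $x,y\in H_l$ be distinct. The sets $F_l$, $F_l\cup\{x\}$ and $F_l\cup\{y\}$ are flats. So $M/F_l$ has no loops, and neither $x$ nor $y$ is parallel to any other element of it. This gives \ref{P1}. If $x$ and $y$ are joined at step $l$, then $\cl(F_l\cup\{x,y\})$ contains a point $z\notin F_l\cup\{x,y\}$. By what we just observed, $\{x,y,z\}$ is a circuit of $M/F_l$. This gives \ref{P2}.

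Since $H$, $K$ and $X_j$ all lie in $K^+$, equation \eqref{eq:skew} and Lemma~\ref{lem:main} yield
\[
r(H/K\cup X_j)=r(H/F)\le36n/\Delta=288p .
\]
Hence the flat $\Phi=\cl(K\cup X_j\cup H)$ satisfies
\[
r(\Phi/K)\le j+288p<289p\le\rho .
\]

On the other hand, $G_j=H_j$, so every point of $G_0$ outside $\Phi$ belongs to one of $N_0,\dots,N_{j-1}$. By Claim~\ref{cl:good},
\[
|E\setminus\Phi|\le n/8+j\Delta\le n/4 .
\]
Thus $\Phi$ was a candidate for $K_i$, and it has smaller rank than $K_i$. This is a contradiction.
\end{proof}

By Claim~\ref{cl:nofail} we reach $X_p$. Put $S^*=S\cup X_p$. This is a flat by \ref{a}, and it is independent over $K$ by \ref{a} and \eqref{eq:skew}. Finally, $|S^*|=|S|+p\ge|S|+\rho/578$.
\end{proof}

It remains to apply the lemma to every second layer.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $I$ be the set of odd indices or the set of even indices in $\{1,\dots,t\}$, chosen so that $\sum_{i\in I}\rho_i\ge r(E)/2$. Start from $S=\emptyset$ and apply Lemma~\ref{lem:layer} for each $i\in I$ in decreasing order. The flat obtained for $i$ is independent over $K_{i-1}=K_{(i-2)+1}$, which is the hypothesis needed for $i-2$. We end with an elementary flat of size at least
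\[
\sum_{i\in I}\frac{\rho_i}{578}\ge\frac{r(E)}{1156}\ge k .
\]
Any $k$ of its points form the required flat.
\end{proof}

\section{Open problems}\label{sec:open}

\paragraph{The exact threshold.}
We have not tried to optimise the constant in Theorem~\ref{thm:main}, and a greedy argument is unlikely to give the exact answer. Kelly's theorem is the case $k=2$ of the following problem.

\begin{problem}
Does every simple $\C$-representable matroid of rank at least $3k-2$ have an elementary flat with $k$ points?
\end{problem}

For oriented matroids, one can ask in the same way whether the real threshold $2k-1$ remains valid.

\paragraph{Longer circuits.}
Lemma~\ref{lem:cut} relies on circuits having three elements outside $F$, because three signs that are not all equal must have negative average pairwise product. Four such signs can be pairwise uncorrelated. The design matrix bounds of~\cite{DSW} have no such restriction, and it would be interesting to know whether they too can do without coordinates.

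\begin{problem}
Let $M$ be a simple orientable matroid with $n$ points. Suppose it has a family of four-element circuits such that every point lies in at least $\delta n$ of them, and every pair of points lies in at most one. Is the rank of $M$ bounded in terms of $\delta$?
\end{problem}

\end{document}
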